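\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\B}{\{0,1\}}

\title{The Price of Negation: \\ Sharp Gate Counts for Unbounded Fan-In Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many AND, OR and NOT gates are needed to compute the hardest Boolean function of $n$ variables, when the AND and OR gates may have any number of inputs? The order of magnitude is $2^{n/2}$, but the leading constant was left open by Dan\v{c}\'{\i}k in 1996. We show that it is $2$. Almost every function requires at least $2\cdot 2^{n/2}-4n-6$ gates, at any depth, and $2\cdot 2^{n/2}+O(n^2)$ gates suffice for every function. We also determine, to the same additive accuracy, the whole trade-off between AND/OR gates and negations. If a negation costs $w\le 1$ times as much as another gate, the hardest function costs $\sqrt{2+4w-2w^2}\cdot 2^{n/2}+O(n^2)$. The standard price $w=1$ is exactly the price at which negating internal gates stops improving the leading term.
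\end{abstract}

\section{Introduction}

\begin{quote}\footnotesize
``The inverse problem of finding a circuit satisfying certain given operating conditions, and in particular the best circuit is, in general, more difficult and more important from the practical standpoint.''
\hfill --- Claude Shannon, \emph{The Synthesis of Two-Terminal Switching Circuits}
\end{quote}

\normalsize
\bigskip

A first question about any model of circuits is how large a circuit the hardest function requires. This quantity is the \emph{Shannon function} of the model. For gates with two inputs it is asymptotic to $2^n/n$ \citep{Lupanov1958}. What is it for the other textbook model, in which AND and OR gates have unbounded fan-in?

\citet{Dancik} showed that the answer lies between $1.914\cdot 2^{n/2}$ and $2.122\cdot 2^{n/2}$, up to lower-order terms. \citet{Sergeev2018} lowered the upper constant to $2$, and showed that $2$ is correct when only the input variables may be negated. In most of complexity theory this restriction is harmless, since De Morgan's laws move all negations to the inputs while at most doubling the number of AND and OR gates. Here, however, the constant is the whole question. Internal negations also have real power: if they are free, the constant falls to $\sqrt2$ \citep{Nechiporuk,Sergeev2020}. What remained open is whether they help when each is counted as a gate.

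We make two contributions. First, we settle this problem by proving a lower bound with constant $2$ for arbitrary circuits. Second, we determine how many AND and OR gates can be saved by any given number of negations.

Both results rest on one description of what a circuit can remember. Call an AND or OR gate \emph{marked} if it feeds a NOT gate. Call a pair of AND/OR gates \emph{live} if they have different types, or if the earlier of the two is marked. We show that, up to a small error, a circuit stores exactly one bit of its truth table for each live pair.

Our first main result says that almost every function needs at least $2\cdot 2^{n/2}-4n-6$ gates. For even $n$, this is within $5n+7$ gates of Dan\v{c}\'{\i}k's construction. The obstacle to such a bound is that a gate appears to have three ways to treat a marked predecessor: ignore it, read it, or read its negation. We remove the third option by attaching to each gate a single input of the whole circuit, chosen for that gate, at which all of its incoming wires take a known value. This input determines the signs of all those wires at once. There are exponentially many inputs to choose from, but recording the choice takes only $n$ bits, while the gate may have on the order of $2^{n/2}$ wires.

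Our second main result shows that every live pair can be put to use. We construct a circuit in which each input selects two gates, and the presence of a wire between them gives the value of the function. All remaining work is done by $O(n^2)$ further gates. Together with the lower bound, this gives the full trade-off between AND/OR gates and negations. When a negation has price $w\le 1$, it is asymptotically optimal to negate a fraction $(1-w)/(1+w)$ of the AND and OR gates.

We then extend the count to functions with many outputs and to approximate computation. Finally, we examine which features of the model the constant depends on. It is unchanged by any fixed library of $o(2^{n/2})$ free auxiliary inputs, but it falls to $\sqrt2$ if NOR is admitted as a single gate.

Our lower bounds concern almost all functions, and say nothing about explicit ones. We also do not determine the second-order term of the Shannon function, which we locate only between $-O(n)$ and $O(n^2)$.

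\subsection{Related Literature}

The paper belongs to the literature on Shannon functions (Section \ref{sec:LitShannon}), and most directly to its branch on unbounded fan-in (Section \ref{sec:LitFanin}). Section \ref{sec:LitTools} describes the techniques that we borrow.

\subsubsection{Shannon Functions}\label{sec:LitShannon}

The pairing of a counting argument with a universal construction is due to \citet{Shannon} and \citet{Lupanov1958}; see \citet{Jukna} for a textbook account. For bounded fan-in, later work has refined the lower-order terms \citep{FM,Lozhkin}. The relative error in those refinements is inverse polynomial in $n$, so the additive error is exponential. In our setting the additive error is polynomial.

\subsubsection{Unbounded Fan-In}\label{sec:LitFanin}

The closest paper is \citet{Dancik}, which studies exactly our model. It proves that almost all functions need $1.914\cdot 2^{n/2}-4n$ gates, that $2.122\cdot 2^{n/2}+n+1$ gates always suffice, and that $2\cdot 2^{n/2}+n+1$ suffice for even $n$. \citet{Sergeev2018} proves that the Shannon function for circuits with negations only at the inputs is $(2+o(1))2^{n/2}$, and that depth three attains it. The leading constant in our upper bound is therefore already known. What is new in Theorem \ref{thm:Main} is the matching lower bound, together with the polynomial error term for odd $n$.\footnote{\citet{Sergeev2018} also gives estimates for circuits with negation gates. To our recollection the lower constant obtained there is $1.944$; nothing below depends on this figure. We know of no earlier lower bound with constant $2$ in this model.}

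When negations are free, the asymptotic value $\sqrt2\cdot 2^{n/2}$ goes back to \citet{Nechiporuk}, and \citet{Sergeev2020} gives a simpler proof. Their multilevel constructions are the precedent for using a gate both to select data and to store it. Theorem \ref{thm:Tradeoff} contains their setting as one endpoint, with additive error $O(n^2)$. Bounds of order $2^{n/2}$ also hold for the number of clauses in a CNF encoding \citep{KPS}, where the constant remains unknown.

\subsubsection{Coding Techniques}\label{sec:LitTools}

Our lower bound uses two familiar facts: nested gates of the same type can be merged, and a satisfiable conjunction is determined by its variables together with one satisfying assignment. The saving comes from specifying that assignment through an input of the whole circuit. Our construction selects pairs of gates using a superimposed code in the sense of \citet{KS}. The extension to approximate computation follows the local coding principle of \citet{Lupanov1965}; for its information-theoretic counterpart with bounded fan-in, see \citet{Pippenger}.

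\section{Model}

\subsection{Setup}

A \emph{circuit} is a directed acyclic graph built from the variables $x_1,\dots,x_n$, NOT gates, and AND and OR gates with any number of inputs. One node is designated as the output, and depth is unrestricted.\footnote{An empty AND equals $1$ and an empty OR equals $0$. Forbidding empty gates would change the size by at most one, since they can be given the inputs $x_1$ and $\neg x_1$.} We call the AND and OR gates \emph{main gates}. A \emph{$(g,z)$-circuit} has at most $g$ main gates and at most $z$ NOT gates.

The \emph{size} of a circuit is its total number of gates. Let $C(f)$ be the least size of a circuit computing $f:\B^n\to\B$, and let
\[C(n)=\max_f C(f)\]
be the Shannon function. Throughout, we write $R=2^{n/2}$.

\begin{example}[The Grid]\label{ex:Grid}
This is the construction of \citet{Dancik} for even $n$. Split $x$ into halves $(x',x'')$. For each $a\in\B^{n/2}$, one AND of literals computes $A_a=[x'=a]$. For each $b\in\B^{n/2}$, one OR gate computes
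\[B_b=[x''\ne b]\ \vee\bigvee_{a:\,f(a,b)=1}A_a,\]
since $[x''\neq b]$ is an OR of literals. Then $f=\bigwedge_b B_b$, and the circuit has $2R+n+1$ gates. Each pair $(A_a,B_b)$ stores one bit of the truth table.
\end{example}

\subsection{Capacity}

The grid stores nothing in a pair of AND gates or in a pair of OR gates. These account for about half of all pairs, and negations can make them usable.

List the main gates in a topological order. A main gate is \emph{marked} if it is the input of some NOT gate. A pair of main gates is \emph{live} if their types differ or the earlier one is marked. If there are $g$ main gates and at most $z$ NOT gates, then at least $u=\max\{g-z,0\}$ main gates are unmarked. Among any $u$ unmarked gates, at most $\lfloor u^2/4\rfloor$ pairs are live. The number of live pairs is therefore at most the following quantity.

\begin{definition}[Capacity]
For integers $g,z\ge0$ and $u=\max\{g-z,0\}$, the \emph{capacity} is
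\[W(g,z)=\binom g2-\binom u2+\left\lfloor\frac{u^2}{4}\right\rfloor .\]
We let $G_n(z)=\min\{g: W(g,z)\ge 2^n\}$.
\end{definition}

For $z\le g$, the capacity is within $z/2+1/4$ of the quadratic
\begin{equation}\label{eq:P}
P(g,z)=\frac{g^2+2gz-z^2}{4}=\frac{(g+z)^2}{4}-\frac{z^2}{2}.
\end{equation}

\begin{example}[No Marks]
Here $W(g,0)=\lfloor g^2/4\rfloor$, so $G_n(0)=\lceil 2R\rceil$. This is the situation of the grid.
\end{example}

\begin{example}[All Gates Marked]
Here $W(g,g)=\binom g2$, so about $\sqrt2R$ main gates have capacity $2^n$. Counting their negations, the total is about $2\sqrt2R$ gates.
\end{example}

\section{Main Results}

Section \ref{sec:Example} uses a single gate to show where a direct count loses. Section \ref{sec:Shannon} determines the Shannon function. Section \ref{sec:Tradeoff} gives the trade-off between main gates and negations.

\subsection{Example}\label{sec:Example}

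Consider an AND gate $v$ that is not identically zero, and an earlier main gate computing $h$. The gate $v$ may ignore $h$, read $h$, or (if the earlier gate is marked) read $\neg h$. If the earlier gate is also an AND, then reading $h$ is unnecessary, because $v$ can read that gate's inputs instead. This \emph{merging} leaves the options counted in the middle numerical column of Table \ref{tab:Options}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
Earlier gate & Initially & After merging & Given a witness\\ \hline
unmarked AND & 2 & 1 & 1\\
unmarked OR & 2 & 2 & at most 2\\
marked AND & 3 & 2 & at most 2\\
marked OR & 3 & 3 & 2
\end{tabular}
\caption{The number of ways in which an AND gate can use an earlier gate.}
\label{tab:Options}
\end{table}

The remaining $3$ is costly. Take $z$ marked gates followed by $s-2z$ unmarked ones, with each group split evenly between the types, so that the size is $s$. The number of merged wirings has binary logarithm about
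\[\frac{1+\log_23}{2}\left(\frac{z^2}{2}+z(s-2z)\right)+\frac{(s-2z)^2}{4}.\]
Its maximum over $z$ is about $0.2728\,s^2$. Setting this equal to $2^n$ gives $s=(1.914\ldots)R$, the value in Dan\v{c}\'{\i}k's lower bound. So counting merged wirings cannot give the constant $2$.

Now suppose that we are told one point $a\in\B^n$ at which $v$ outputs $1$. We call $a$ a \emph{witness} for $v$. If $h(a)=1$, then $v$ cannot read $\neg h$, and if $h(a)=0$, then $v$ cannot read $h$. The same witness does this for every earlier gate, which gives the last column of the table. The excess in the previous count came from wirings that make gates constant.

\subsection{The Shannon Function}\label{sec:Shannon}

Our first main result determines $C(n)$ up to a polynomial additive term.

\begin{theorem}\label{thm:Main}
For every $n\geq 1$, all but a fraction $2^{-4n^2}$ of the functions $f:\B^n\to\B$ satisfy
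\[C(f)\ge 2\cdot 2^{n/2}-4n-6.\]
Every function satisfies $C(f)\le 2\cdot 2^{n/2}+O(n^2)$. In particular, $C(n)\sim 2\cdot 2^{n/2}$.
\end{theorem}

For even $n$, Example \ref{ex:Grid} gives the sharper statement
\[-4n-6\ \le\ C(n)-2\cdot 2^{n/2}\ \le\ n+1.\]
Thus for almost every function, arbitrary depth and arbitrary placement of negations together save at most $5n+7$ gates over the grid.

The core of the proof is a short description of the function that a circuit computes. After merging, we record for each main gate its type, whether it is marked, a witness if it has one, and the variables it reads. This takes $2n+3$ bits per gate. We then record one bit for each live pair, saying whether the pair is connected. No signs are recorded. A decoder that has reconstructed the earlier gates can evaluate them at the next witness, and so recover the signs of the next gate's wires. Apart from the choice of output node, the description has length at most
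\[W(g,z)+(2n+3)g.\]
By (\ref{eq:P}), this is at most $s^2/4+(2n+3)s$ for a circuit of size $s=g+z$. For almost every function it must be about $2^n$ or more, which gives the bound.

\subsection{Main Gates versus Negations}\label{sec:Tradeoff}

We now count the two kinds of gate separately. Capacity turns out to govern the trade-off over the entire range.

\begin{theorem}\label{thm:Tradeoff}
There is an absolute constant $K$ such that the following hold for every $n\ge1$.
\begin{itemize}
\item[(a)] For every $z\ge0$, every function $f:\B^n\to\B$ has a circuit with at most $G_n(z)+Kn^2$ main gates and at most $z+n+1$ NOT gates.
\item[(b)] For all but a fraction $2^{-4n^2}$ of the functions $f$, and simultaneously for all $z\geq 0$, every circuit for $f$ with at most $z$ NOT gates has at least $G_n(z)-4n-6$ main gates.
\end{itemize}
\end{theorem}

For Part (a), say that an AND gate is \emph{on} when it outputs $1$, and that an OR gate is on when it outputs $0$. Across a live pair we can place a wire by which the earlier gate, when on, forces the later one off. We assign a different live pair to each input $x$, and place this wire exactly when $f(x)=0$. On input $x$, a small control circuit forces off all of the storage gates except the two assigned to $x$. The earlier of these is then on, and the later is on exactly when $f(x)=1$.

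To interpret the trade-off, give each main gate price $1$ and each NOT gate price $w\ge0$. Let $C_w(f)$ be the least total price of a circuit for $f$.

\begin{corollary}\label{cor:Price}
Fix $w\ge0$, and let
\[c(w)=\begin{cases}\sqrt{2+4w-2w^2}&\text{if } w\le1,\\ 2&\text{if } w\ge1.\end{cases}\]
Every $f$ satisfies $C_w(f)\le c(w)2^{n/2}+O(n^2)$. All but a fraction $2^{-4n^2}$ satisfy $C_w(f)\ge c(w)2^{n/2}-4n-6$.
\end{corollary}

The constant rises from $\sqrt2$ at $w=0$ to $2$ at $w=1$, and is strictly below $2$ for every $w<1$. So the usual convention for counting gates lies exactly at the threshold: Theorem \ref{thm:Main} would be false if negations were cheaper by any fixed amount. At the threshold itself, optimal circuits use few of them.

\begin{corollary}\label{cor:Few}
For all but a fraction $2^{-4n^2}$ of the functions $f$, every circuit of minimum size for $f$ has $O(n2^{n/4})$ NOT gates.
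\end{corollary}

\section{Extensions}\label{sec:Extensions}

Theorem \ref{thm:Main} says that storing a table of $T=2^n$ bits takes about $2\sqrt T$ gates. We show that the same rule applies to functions with many outputs (Section \ref{sec:Outputs}) and to approximate computation (Section \ref{sec:Approx}).

\subsection{Many Outputs}\label{sec:Outputs}

For a map $F:\B^n\to\B^m$, let $C(F)$ be the least size of a circuit with $m$ designated output nodes that computes $F$.

\begin{proposition}\label{prop:Outputs}
Let $1\le m\le 2^n$. Every $F:\B^n\to\B^m$ satisfies
\[C(F)\le 2\sqrt{m2^n}+2m+O(n^2).\]
All but a fraction $2^{-\sqrt{m2^n}}$ of these maps satisfy $C(F)> 2\sqrt{m2^n}-8n-14$.
\end{proposition}

The bounds agree asymptotically whenever $m=o(2^n)$. In this range, $m$ unrelated functions cost only about $\sqrt m$ times as much as one.

\subsection{Approximate Computation}\label{sec:Approx}

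Let $C^\varepsilon(f)$ be the least size of a circuit that differs from $f$ on at most $\varepsilon 2^n$ inputs. Write $H$ for the binary entropy function, in bits.

\begin{proposition}\label{prop:Approx}
Fix $\varepsilon\in(0,1/2)$. Both for the hardest function and for almost every function,
\[C^\varepsilon(f)=(2+o(1))\sqrt{(1-H(\varepsilon))\,2^n}.\]
\end{proposition}

\section{Relaxing our Assumptions on the Circuit}\label{sec:Relax}

So far a circuit has received only the variables, and has paid separately for each inversion. Section \ref{sec:Free} shows that the first assumption can be weakened considerably. Section \ref{sec:NOR} shows that the second is essential.

\subsection{Some Functions Are Available for Free}\label{sec:Free}

Suppose that a library of functions is supplied at no cost. The functions may be arbitrarily hard to compute, but they are fixed before $f$ is chosen.

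\begin{proposition}\label{prop:Free}
Fix $N\ge n$ Boolean functions on $\B^n$, including the variables, and allow circuits to use them and their complements as inputs. All but a fraction $2^{-4n^2}$ of the functions $f$ still require more than $2\cdot 2^{n/2}-2(n+N+3)$ gates.
\end{proposition}

Thus no library of $o(2^{n/2})$ functions changes the leading constant.

\subsection{Gates May Invert Their Outputs}\label{sec:NOR}

If an unbounded fan-in NOR counts as a single gate, then every pair of gates can be made live at no extra cost.

\begin{proposition}\label{prop:NOR}
Take any set of gate types from AND, OR, NOT, NAND and NOR that includes NOR, with unbounded fan-in for all types other than NOT. Its Shannon function is $\sqrt2\cdot 2^{n/2}+O(n^2)$.
\end{proposition}

The leading term is the classical one discussed in Section \ref{sec:LitFanin}. Our contribution here is the error term.

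\section{Conclusion}

Negations inside a circuit allow gates of the same type to store information about the function. We have measured this benefit and found that, at the standard price, it does not exceed the cost of the negations. The Shannon function for unbounded fan-in AND, OR and NOT gates is $2\cdot 2^{n/2}$, up to a polynomial additive term.

We close with two questions that our results leave open.

\textbf{The second-order term.} For even $n$, the difference $C(n)-2\cdot 2^{n/2}$ lies in an interval of length $5n+7$, but we do not know its sign. For odd $n$, our construction spends $O(n^2)$ gates on addressing. We do not know whether $O(n)$ extra gates suffice.

\textbf{Nondeterminism.} A witness is cheap because $n$ bits determine the value of every gate. This fails in CNF encodings, which may have exponentially many auxiliary variables. Our argument therefore does not settle the corresponding constant in \citet{KPS}.

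\appendix

\section{Proofs of the Main Results}

\subsection{Properties of the Capacity}

\begin{lemma}\label{lem:W}
Let $g,z\ge0$ be integers.
\begin{itemize}
\item[(i)] $W(g,z)$ is nondecreasing in $z$, and $W(g+1,z)-W(g,z)\ge g/2$.
\item[(ii)] If $z\le g$, then $P(g,z)-z/2-1/4\le W(g,z)\le P(g,z)$. For all $z$, we have $W(g,z)\le (g+z)^2/4$.
\item[(iii)] $\sqrt2R\le G_n(z)\le\lceil 2R\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D(u)=\binom u2-\lfloor u^2/4\rfloor$, so that $W(g,z)=\binom g2-D(u)$ with $u=\max\{g-z,0\}$. We have $D(u+1)-D(u)=\lfloor u/2\rfloor\ge0$. This gives monotonicity in $z$. It also gives $W(g+1,z)-W(g,z)=g-\lfloor u/2\rfloor\ge g/2$, which proves (i).

If $z\le g$, then
\[W(g,z)=\binom z2+zu+\left\lfloor \frac{u^2}{4}\right\rfloor
\qquad\text{and}\qquad
P(g,z)=\frac{z^2}{2}+zu+\frac{u^2}{4}.\]
This proves the first claim in (ii). The second follows from (\ref{eq:P}) and $W(g,z)=W(g,\min\{z,g\})$. Part (iii) follows from $\lfloor g^2/4\rfloor\le W(g,z)\le g^2/2$.
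\end{proof}

\subsection{Counting the Functions Computed by Circuits}

We prove the counting bound in the generality needed for all of our results. The main model is the case $N=n$, $\psi_r=x_r$ and $m=1$.

\begin{proposition}\label{prop:Count}
Fix functions $\psi_1,\dots,\psi_N:\B^n\to\B$, and let circuits take these functions and their complements as inputs. The number of maps $\B^n\to\B^m$ computed by $(g,z)$-circuits is at most
\[(2N+2g)^m\cdot 2^{\,W(g,z)+(n+N+3)g}.\]
\end{proposition}

\begin{proof}
Take a $(g,z)$-circuit, and add unused gates so that it has exactly $g$ main gates. List them in topological order as $v_1,\dots,v_g$, and let $h_j$ be the function computed by $v_j$. At most $z$ of them are marked. We keep these marks fixed for the rest of the proof.

Follow each wire backwards through any NOT gates. This expresses $h_j$ as the AND or the OR of a set $T_j$ of formal \emph{terms}, each of one of the following kinds:
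\begin{itemize}
\item $\psi_r$ or $\neg\psi_r$;
\item $h_i$, with $i<j$;
\item $\neg h_i$, with $i<j$ and $v_i$ marked.
\end{itemize}
In the same way, each output is one of the $2N+2g$ expressions $\psi_r,\neg\psi_r,h_i,\neg h_i$.

\medskip
\emph{Step 1: Merging.} Process $j=1,\dots,g$ in order. Whenever $T_j$ contains a term $h_i$ such that $v_i$ has the same type as $v_j$, replace it by all the terms of the already processed set $T_i$. By associativity, $h_j$ is unchanged. The inserted terms are of the three permitted kinds. By induction, each inserted term of the form $h_k$ has $v_k$ of the type opposite to $v_i$, and hence opposite to $v_j$.

At the end, $h_i\in T_j$ only if $v_i$ and $v_j$ have different types, and $\neg h_i\in T_j$ only if $v_i$ is marked. In either case the pair $(v_i,v_j)$ is live.

\medskip
\emph{Step 2: Witnesses.} Put $\tau_j=1$ if $v_j$ is an AND gate, and $\tau_j=0$ if it is an OR gate. Call $v_j$ \emph{idle} if $h_j$ never takes the value $\tau_j$. For each other gate, choose a witness $a_j\in\B^n$ with $h_j(a_j)=\tau_j$. Then
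\begin{equation}\label{eq:Witness}
\text{every term of $T_j$ takes the value $\tau_j$ at $a_j$.}
\end{equation}

\emph{Step 3: Encoding.} For each $j$, record the type of $v_j$, whether it is marked, and whether it is idle. If it is not idle, also record $a_j$ and the set of indices $r$ such that $\psi_r$ or $\neg\psi_r$ belongs to $T_j$. These records have at most $2^{(n+N+3)g}$ possible values.

Next record the set of pairs $(i,j)$ such that $v_j$ is not idle and $T_j$ contains $h_i$ or $\neg h_i$. By Step 1, this is a set of live pairs. The live pairs are determined by the recorded types and marks, and there are at most $W(g,z)$ of them. So this record has at most $2^{W(g,z)}$ possible values given the previous ones. Finally, record the $m$ outputs.

\medskip
\emph{Step 4: Decoding.} We show by induction that the records determine $h_1,\dots,h_g$. Suppose that $h_1,\dots,h_{j-1}$ are determined. If $v_j$ is idle, then $h_j$ is the constant $1-\tau_j$. Otherwise, the records specify $T_j$ up to the signs of its terms. Let $\phi$ be any $\psi_r$ or $h_i$ recorded as occurring in $T_j$. The value $\phi(a_j)$ is determined. By (\ref{eq:Witness}), $T_j$ contains $\phi$ but not $\neg\phi$ if $\phi(a_j)=\tau_j$, and contains $\neg\phi$ but not $\phi$ otherwise. So $T_j$ and $h_j$ are determined.

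Hence the records determine the map computed by the circuit. Multiplying the numbers of possible records gives the result.
\end{proof}

A circuit of size at most $s$ is a $(g,s-g)$-circuit for some $0\le g\le s$. By Lemma \ref{lem:W}(ii), the number of maps computed by such circuits is therefore at most
\begin{equation}\label{eq:SizeCount}
(s+1)(2N+2s)^m\cdot 2^{\,s^2/4+(n+N+3)s}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Tradeoff}, Part (b)}

Let $d=4n+6$. Fix $z$, and put $g=G_n(z)-d-1$. We bound the fraction of functions that have a $(g,z)$-circuit, assuming $g\ge0$ since otherwise there are none. By the definition of $G_n$ and Lemma \ref{lem:W}(i),
\[2^n>W(g+d,z)\ge W(g,z)+\frac{gd}{2}+\frac{d(d-1)}{4}\ge W(g,z)+(2n+3)g+4n^2+11n+7.\]
By Lemma \ref{lem:W}(iii), $2n+2g\le 4R\le 2^{n+2}$. Proposition \ref{prop:Count} now bounds the fraction by
\[2^{n+2}\cdot 2^{-4n^2-11n-7}.\]

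It remains to treat all $z$ at once. Let $z_0=\lceil 2R\rceil+n$. For $z\ge z_0$ we have $G_n(z)=G_n(z_0)$. Moreover, a circuit with $g\le\lceil 2R\rceil$ main gates needs at most $g+n\le z_0$ NOT gates, one for each main gate and each variable. So it suffices to take a union bound over the at most $2^{n+2}$ values $0\le z\le z_0$. The total fraction is at most $2^{-4n^2-9n-3}\le 2^{-4n^2}$. \qed

\subsection{Proof of Theorem \ref{thm:Tradeoff}, Part (a)}\label{app:Construction}

Let $g=G_n(z)$. Replacing $z$ by $\min\{z,g\}$, we may assume that $z\le g$. Put
\[u_1=\lfloor (g-z)/2\rfloor,\qquad u_2=\lceil (g-z)/2\rceil.\]
We use \emph{storage gates} $v_0,\dots,v_{g-1}$. The first $z$ are AND gates, each followed by a NOT gate. The next $u_1$ are AND gates, and the last $u_2$ are OR gates. Let
\[\mathcal L=\{(i,j): 0\le i<z,\ i<j<g\}\ \cup\ \{(i,j): z\le i<z+u_1\le j<g\}.\]
Then $|\mathcal L|=W(g,z)\ge 2^n$. For every $(i,j)\in\mathcal L$ the gate $v_i$ is an AND gate, and if $v_j$ is also an AND gate then $i<z$. Since $g\le\lceil 2R\rceil\le 2^{n+1}$, indices can be written with $k=n+1$ bits. We write $\ell_r$ for the $r$th bit of an index $\ell$.

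\subsubsection{Assigning Pairs to Inputs}

\begin{lemma}\label{lem:Rank}
There is an injection $\pi:\B^n\to\mathcal L$ that is computed, in binary, by a circuit with $O(n^2)$ gates of fan-in at most two.
\end{lemma}

\begin{proof}
Read $x$ as an integer $t$ with $0\le t<2^n$. Put $L=2g-z-1$. The first set in the definition of $\mathcal L$ has $zL/2$ elements, and the second has $u_1u_2$.

If $t\ge zL/2$, write $t-zL/2=au_2+b$ with $0\le b<u_2$. Then $0\le a<u_1$, and we set $\pi(x)=(z+a,\,z+u_1+b)$. This maps injectively into the second set.

If $t<zL/2$, write $t=aL+b$ with $0\le b<L$, so that $0\le a\le (z-1)/2$. Set
\[\pi(x)=\begin{cases}(a,\ a+1+b)&\text{if } b<g-1-a,\\ (z-1-a,\ b-g+z+1)&\text{otherwise.}\end{cases}\]
In the first case the second coordinate lies in $[a+1,g-1]$, and in the second case it lies in $[z-a,g-1]$. So each case maps injectively into the first set. The two cases could share a first coordinate only if $a=(z-1)/2$. But then $t<zL/2$ gives $b<L/2=g-1-a$, so the second case does not occur. Hence $\pi$ is injective.

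Computing $\pi$ takes a bounded number of comparisons, additions, subtractions, selections and divisions with remainder, on integers of $O(n)$ bits. The schoolbook circuits have size $O(n^2)$.
\end{proof}

\subsubsection{Selecting Exactly Two Gates}

Let $\pi(x)=(i,j)$. For $1\le r,r'\le k$ and $\beta,\beta'\in\B$, define the \emph{control signal}
\[S_{r,r',\beta,\beta'}(x)=\big[(i_r,i_{r'})=(\beta,\beta')\big]\vee\big[(j_r,j_{r'})=(\beta,\beta')\big].\]

\begin{lemma}\label{lem:Select}
For every index $\ell$, we have $\bigwedge_{r,r'}S_{r,r',\ell_r,\ell_{r'}}(x)=1$ if and only if $\ell\in\{i,j\}$.
\end{lemma}

\begin{proof}
If $\ell\in\{i,j\}$, every signal in the conjunction equals $1$. Otherwise choose $r$ with $\ell_r\ne i_r$ and $r'$ with $\ell_{r'}\ne j_{r'}$, possibly with $r=r'$. The corresponding signal equals $0$.
\end{proof}

By Lemma \ref{lem:Rank}, all $4k^2$ signals are computed by $O(n^2)$ gates of fan-in at most two. Use De Morgan's laws to compute each of these gates together with its complement. The resulting \emph{control circuit} supplies every signal and its complement, using $O(n^2)$ main gates of fan-in at most two and only $n$ NOT gates.

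\subsubsection{Storing the Function}

Let $E=\{\pi(x): f(x)=0\}$, and let $h_\ell$ denote the output of $v_\ell$. We wire the storage gates as follows:
\begin{align*}
h_\ell&=\bigwedge_{r,r'}S_{r,r',\ell_r,\ell_{r'}}\ \wedge\bigwedge_{p:\,(p,\ell)\in E}\neg h_p &&\text{if $v_\ell$ is an AND gate,}\\
h_\ell&=\bigvee_{r,r'}\neg S_{r,r',\ell_r,\ell_{r'}}\ \vee\bigvee_{p:\,(p,\ell)\in E}h_p &&\text{if $v_\ell$ is an OR gate.}
\end{align*}
Each line describes a single gate. The negations $\neg h_p$ in the first line are available because there $p<z$. The circuit is acyclic because $p<\ell$ for all $(p,\ell)\in E$.

Recall that an AND gate is on when it outputs $1$, and an OR gate is on when it outputs $0$. Fix $x$, with $\pi(x)=(i,j)$. Every $v_p$ with $(p,\ell)\in E$ is an AND gate. So by Lemma \ref{lem:Select}, for either type of $v_\ell$,
\[v_\ell\text{ is on}\iff \ell\in\{i,j\}\text{ and no $v_p$ with $(p,\ell)\in E$ is on}.\]
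Thus all storage gates other than $v_i$ and $v_j$ are off. Since $i<j$, the gate $v_i$ is on. The gate $v_j$ is on exactly when $(i,j)\notin E$. Because $\pi$ is injective, this holds exactly when $f(x)=1$.

\subsubsection{Reading the Output}

For $1\le r\le k$ and $\beta\in\B$, let $O_{r,\beta}$ be the OR of all storage AND gates $v_\ell$ with $\ell_r=\beta$. Let $Q$ be the AND of all storage OR gates. The output of the circuit is
\[\neg Q\ \vee\ \bigvee_{r=1}^k\left(O_{r,0}\wedge O_{r,1}\right).\]
The first part equals $1$ exactly when some storage OR gate is on. The second equals $1$ exactly when two distinct storage AND gates are on. Since $v_i$ is an AND gate that is on, and $v_j$ is the only other storage gate that can be on, the output equals $1$ exactly when $v_j$ is on. So it equals $f(x)$.

This last stage uses $3k+2$ main gates and one NOT gate. In total we have used $g+O(n^2)$ main gates and at most $z+n+1$ NOT gates, with an absolute implied constant. \qed

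\subsection{Proof of Theorem \ref{thm:Main}}

Let $f$ satisfy the conclusion of Theorem \ref{thm:Tradeoff}(b), and take a circuit for $f$ with $g$ main gates and $z$ NOT gates. Put $g'=g+4n+6$. Then $g'\ge G_n(z)$, so
\begin{equation}\label{eq:Feasible}
W(g',z)\ge 2^n.
\end{equation}
Lemma \ref{lem:W}(ii) gives $(g'+z)^2/4\ge 2^n$, that is, $g+z\ge 2R-4n-6$. The upper bound is Theorem \ref{thm:Tradeoff}(a) with $z=0$, since $G_n(0)=\lceil 2R\rceil$. \qed

\subsection{Proof of Corollary \ref{cor:Price}}

If $w\ge1$, the lower bound follows from $C_w(f)\ge C(f)$, and the upper bound from Theorem \ref{thm:Tradeoff}(a) with $z=0$. So let $0\le w\le1$. Expanding both sides shows that, for all real $g$ and $z$,
\begin{equation}\label{eq:Square}
(g+wz)^2-c(w)^2P(g,z)=\tfrac12\big((1-w)g-(1+w)z\big)^2.
\end{equation}

For the lower bound, take $f$, $g'$ and $z$ as in (\ref{eq:Feasible}), and put $z'=\min\{z,g'\}$. Then $P(g',z')\ge W(g',z)\ge 2^n$. By (\ref{eq:Square}), $g'+wz\ge g'+wz'\ge c(w)R$, as required.

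For the upper bound, choose real numbers $g^*>0$ and $z^*=\frac{1-w}{1+w}g^*$ with $P(g^*,z^*)=2^n$. By (\ref{eq:Square}), $g^*+wz^*=c(w)R$. Let $g_0=\lceil g^*\rceil$ and $z=\lceil z^*\rceil\le g_0$. The function $P$ is nondecreasing in each argument on the region $0\le z\le g$, so $P(g_0,z)\ge 2^n$. By Lemma \ref{lem:W},
\[W(g_0+2,z)\ge W(g_0,z)+g_0+\tfrac12\ge 2^n-\tfrac z2-\tfrac14+g_0+\tfrac12\ge 2^n.\]
Hence $G_n(z)\le g^*+3$, and Theorem \ref{thm:Tradeoff}(a) gives a circuit of price at most $c(w)R+O(n^2)$. \qed

\subsection{Proof of Corollary \ref{cor:Few}}

Take $f$ as in (\ref{eq:Feasible}), and a circuit of minimum size. Theorem \ref{thm:Main} gives $g'+z\le 2R+O(n^2)$, and Lemma \ref{lem:W}(iii) gives $g'\ge\sqrt2R$. So $z\le g'$ for all large $n$. Then (\ref{eq:P}) and (\ref{eq:Feasible}) give
\[2z^2\le (g'+z)^2-4R^2=O(n^2R).\]
The finitely many remaining values of $n$ are absorbed by the constant. \qed

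\section{Proofs for Sections \ref{sec:Extensions} and \ref{sec:Relax}}

\subsection{Proof of Proposition \ref{prop:Outputs}}

Let $M=\sqrt{m2^n}$, so that $m\le M\le 2^n$.

For the upper bound, put $b=\lceil\sqrt{2^n/m}\,\rceil$ and $a=\lceil 2^n/b\rceil$. Read $x$ as an integer, and write it as $i(x)b+j(x)$ with $0\le j(x)<b$. The bits of $i(x)$ and $j(x)$, and their complements, are computed by $O(n^2)$ gates. For each $0\le i<a$, one AND gate computes $A_i=[i(x)=i]$. For each $0\le j<b$ and $1\le r\le m$, one OR gate computes
\[B_{j,r}=[j(x)\ne j]\ \vee\bigvee_{i:\ ib+j<2^n,\ F_r(ib+j)=1}A_i.\]
Then $F_r=\bigwedge_jB_{j,r}$. The size is $a+mb+m+O(n^2)\le 2M+2m+O(n^2)$.

For the lower bound, let $s=\lfloor 2M-8n-14\rfloor$, which we may assume is nonnegative. Then $M\ge 2n+4$, and
\[\frac{s^2}{4}+(2n+3)s\le\frac{(s+4n+6)^2}{4}\le (M-2n-4)^2\le M^2-(2n+4)M.\]
Also $s+1\le 2^{n+1}$ and $(2n+2s)^m\le 2^{(n+2)M}$. By (\ref{eq:SizeCount}), the number of maps with circuits of size at most $s$ is at most
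\[2^{\,n+1+(n+2)M+M^2-(2n+4)M}\le 2^{M^2-M}.\]
There are $2^{M^2}$ maps in all. \qed

\subsection{Proof of Proposition \ref{prop:Approx}}

Write $\rho=1-H(\varepsilon)$, and fix $\delta\in(0,\rho)$. We use the standard estimate that a Hamming ball of radius $\varepsilon L$ in $\B^L$ has volume $V_L$ with $2^{H(\varepsilon)L-O(\log L)}\le V_L\le 2^{H(\varepsilon)L}$.

By (\ref{eq:SizeCount}), circuits of size at most $2\sqrt{(\rho-\delta)2^n}$ compute at most $2^{(\rho-\delta+o(1))2^n}$ functions. Each of these approximates at most $2^{H(\varepsilon)2^n}$ functions. So the fraction of functions that they approximate is at most $2^{-(\delta-o(1))2^n}$.

For the upper bound, draw $\lceil L2^L/V_L\rceil$ independent uniform words of length $L$. The probability that some word of $\B^L$ is farther than $\varepsilon L$ from all of them is at most $2^Le^{-L}<1$. So for a large enough constant $L=2^\kappa$, there are an integer $1\le m\le(\rho+\delta)L$ and a map $\Gamma:\B^m\to\B^L$ such that every word is within distance $\varepsilon L$ of the image of $\Gamma$.

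Split $x=(x',x'')$ with $x''\in\B^\kappa$. For each $x'$, choose $F(x')\in\B^m$ such that $\Gamma(F(x'))$ is within distance $\varepsilon L$ of the truth table of $f(x',\cdot)$. By Proposition \ref{prop:Outputs}, for large $n$ the map $F$ has a circuit of size at most
\[2\sqrt{m2^{n-\kappa}}+O(n^2)\le 2\sqrt{(\rho+\delta)2^n}+O(n^2).\]
A further circuit of constant size outputs the coordinate of $\Gamma(F(x'))$ indexed by $x''$. The result differs from $f$ on at most $\varepsilon2^n$ inputs. Since $\delta$ was arbitrary, the proposition follows. \qed

\subsection{Proof of Proposition \ref{prop:Free}}

Let $q=n+N+3$ and $s=\lfloor 2R-2q\rfloor$, which we may assume is nonnegative. Then
\[\frac{s^2}{4}+qs=\frac{(s+2q)^2}{4}-q^2\le 2^n-q^2,\]
and $(s+1)(2N+2s)\le 2R\cdot 4R=2^{n+3}$. By (\ref{eq:SizeCount}), the fraction of functions with circuits of size at most $s$ is at most $2^{n+3-q^2}$. This is at most $2^{-4n^2}$, because $q\ge 2n+3$. \qed

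\subsection{Proof of Proposition \ref{prop:NOR}}

A NAND or NOR gate is a main gate followed by a negation. So a circuit of size $s$ over any of these bases gives $C_0(f)\le s$, and the lower bound follows from Corollary \ref{cor:Price} with $w=0$.

For the upper bound, let $g$ be the least integer with $\binom g2\ge 2^n$, so that $g\le\sqrt2R+2$. Apply the construction of Section \ref{app:Construction} with $z=g$. Every storage gate is then an AND of control signals and negated earlier storage gates. It is therefore a single NOR of complemented control signals and earlier storage gates, and the $g$ NOT gates can be deleted. There are no storage OR gates, so $\neg Q=0$ can be deleted as well. Each of the remaining $O(n^2)$ gates is a NOT, an OR, or an AND of fan-in at most two, and can be replaced by a bounded number of NOR gates. \qed

\begin{thebibliography}{99}

\bibitem[Dan\v{c}\'{\i}k(1996)]{Dancik}
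Dan\v{c}\'{\i}k, V. (1996): ``Complexity of Boolean functions over bases with unbounded fan-in gates,'' \emph{Information Processing Letters}, 57, 31--34.

\bibitem[Frandsen and Miltersen(2005)]{FM}
Frandsen, G. S. and P. B. Miltersen (2005): ``Reviewing bounds on the circuit size of the hardest functions,'' \emph{Electronic Colloquium on Computational Complexity}, Report TR05-032.

\bibitem[Jukna(2012)]{Jukna}
Jukna, S. (2012): \emph{Boolean Function Complexity: Advances and Frontiers}, Springer.

\bibitem[Kautz and Singleton(1964)]{KS}
Kautz, W. H. and R. C. Singleton (1964): ``Nonrandom binary superimposed codes,'' \emph{IEEE Transactions on Information Theory}, 10, 363--377.

\bibitem[Krapivin et~al.(2026)]{KPS}
Krapivin, A., B. Przybocki, and B. Subercaseaux (2026): ``The CNF encoding complexity of Boolean functions,'' arXiv:2611.05614.

\bibitem[Lozhkin(2022)]{Lozhkin}
Lozhkin, S. A. (2022): ``Refined bounds on Shannon's function for complexity of circuits of functional elements,'' \emph{Moscow University Mathematics Bulletin}, 77(3), 144--153.

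\bibitem[Lupanov(1958)]{Lupanov1958}
Lupanov, O. B. (1958): ``A method of circuit synthesis,'' \emph{Izvestiya VUZ, Radiofizika}, 1, 120--140 (in Russian).

\bibitem[Lupanov(1965)]{Lupanov1965}
Lupanov, O. B. (1965): ``On an approach to the synthesis of control systems: the principle of local coding,'' \emph{Problemy Kibernetiki}, 14, 31--110 (in Russian).

\bibitem[Nechiporuk(1962)]{Nechiporuk}
Nechiporuk, E. I. (1962): ``On the complexity of circuits in some bases containing nontrivial elements with zero weights,'' \emph{Problemy Kibernetiki}, 8, 123--160 (in Russian).

\bibitem[Pippenger(1977)]{Pippenger}
Pippenger, N. (1977): ``Information theory and the complexity of Boolean functions,'' \emph{Mathematical Systems Theory}, 10, 129--167.

\bibitem[Sergeev(2018)]{Sergeev2018}
Sergeev, I. S. (2018): ``On the complexity of bounded-depth circuits and formulas over the basis of fan-in gates,'' \emph{Diskretnaya Matematika}, 30(2), 120--137 (in Russian).

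\bibitem[Sergeev(2020)]{Sergeev2020}
Sergeev, I. S. (2020): ``Multilevel representation and complexity of circuits of unbounded fan-in gates,'' \emph{Moscow University Mathematics Bulletin}, 75(3), 121--125.

\bibitem[Shannon(1949)]{Shannon}
Shannon, C. E. (1949): ``The synthesis of two-terminal switching circuits,'' \emph{Bell System Technical Journal}, 28, 59--98.

\end{thebibliography}

\end{document}
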